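\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title[Finite maps of surface singularities]{The existence of finite maps between surface singularities is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14B05, 14J17, 32S25; Secondary: 03D35, 11U05}

\begin{abstract}
We study when one normal surface singularity admits a finite holomorphic map onto another. We reduce Hilbert's tenth problem over $\QQ$ to this question. By the recent negative solution of that problem, no algorithm answers the question. The target may be any fixed simple elliptic singularity, for instance $x^3+y^3+z^3=0$, and the source may be restricted to a single topological type. Within that type the least degree of a finite map has no computable bound. In contrast, the question is decidable whenever the target is not log canonical.
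\end{abstract}

\maketitle

\section{Introduction}

Let $(Y,y)$ and $(X,x)$ be normal complex surface singularities. We say that $Y$ \emph{covers} $X$ if there is a finite holomorphic map germ
\[f:(Y,y)\to (X,x).\]
The \emph{covering problem} asks for a procedure which tells, from equations of $Y$ and $X$ with algebraic coefficients, whether $Y$ covers $X$.

The known answers come from the topology of the links. A smooth germ covers $X$ exactly when the link of $X$ has finite fundamental group; see~\cite{Pe}, where this classical fact is presented as an algorithm. Wahl~\cite{Wa} attached to each normal surface singularity a rational number $\Vol\geq 0$, computed from its resolution graph. It vanishes precisely for log canonical singularities, and every finite map satisfies
\begin{equation}\label{wahl}
\Vol(Y)\geq \deg(f)\Vol(X).
\end{equation}
This inequality leads to the description of the singularities with a non-invertible finite self-map (\cite{Wa},~\cite{Fa}), and it was extended to higher dimension by Boucksom, de Fernex and Favre~\cite{BFF}. It says nothing when $X$ is log canonical.

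Several global existence questions for morphisms of varieties are known to be undecidable (see~\cite{Po1} and the survey~\cite{Po2}). The local situation looks more favourable, because Artin approximation is effective~\cite{BDLD} and so maps of bounded degree can be searched for. We have not seen the general covering problem stated in print, and we know of no earlier answer to it. We show that the answer is negative.\\

\textbf{Theorem A.}
{\em Let $X$ be a simple elliptic singularity defined over $\Qb$, for example $x^3+y^3+z^3=0$. No algorithm decides whether a normal surface singularity $Y$ defined over $\Qb$ covers $X$. This remains true if $Y$ is required to have one fixed, suitably chosen, resolution graph.}\\

The geometric content is the following reduction.\\

\textbf{Theorem B.}
{\em Let $X$ be as in Theorem A. From a polynomial $F\in\ZZ[k,x_1,\dots,x_m]$ and an integer $k\geq 1$ one can compute a normal surface singularity $Y_k$, defined over $\Qb$, for which the following are equivalent:
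\begin{enumerate}
\item $Y_k$ covers $X$;
\item the equation $F(k,x_1,\dots,x_m)=0$ has a solution in $\QQ^m$.
\end{enumerate}
The graph of the minimal good resolution of $Y_k$ depends only on $F$.}\\

To pass from Theorem B to Theorem A we use two recent preprints. The first assertion of Theorem A needs only the undecidability of Hilbert's tenth problem over $\QQ$, due to OpenAI~\cite{OA}. The second uses the theorem of Bhargava and Burungale~\cite{BB} that $\ZZ$ is Diophantine in $\QQ$. The proof of Theorem B uses neither.

The next statement shows how badly the bound~(\ref{wahl}) breaks down at volume zero. Its first part is an easy combination of~\cite{Wa} and~\cite{BDLD}.\\

\textbf{Corollary C.}
{\em Let $X$ be a normal surface singularity defined over $\Qb$.
\begin{enumerate}
\item If $X$ is not log canonical, it is decidable whether a given $Y$ covers $X$.
\item If $X$ is simple elliptic, there is a computable sequence of pairwise homeomorphic singularities $Y_k$ with the following property. On the set of those $k$ for which $Y_k$ covers $X$, no computable function of $k$ bounds the least degree of a finite map $Y_k\to X$.
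\end{enumerate}}

Every $Y$ covers $(\CC^2,0)$, and hence every quotient singularity. So the only fixed targets for which we leave decidability open are the cusps and the rational singularities which are log canonical but not log terminal.

Here is an outline of the argument. In Section~\ref{circuits} we build singularities by holomorphic plumbing from three kinds of marked curves, keeping control of the normal bundles and of the gluing at the nodes.

Let $E$ be the exceptional curve of $X$. In Section~\ref{states} we show that, for these singularities, a finite map to $X$ amounts to a map from the exceptional divisor to $E$ satisfying one relation in a Picard group. On each component this relation gives quadratic equations in the endomorphisms of $E$ involved. Each cycle of the graph adds a multiplicative condition. The marked points are chosen so that these last conditions hold automatically for the maps we need.

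In Section~\ref{encoding} we design a graph whose quadratic equations reproduce a given Diophantine equation, and we prove Theorem B. Section~\ref{applications} contains the proofs of Theorem A and Corollary C.

\section{Terminology}

A \emph{singularity} is a germ of normal complex surface. It is \emph{defined over $\Qb$} if it is the germ at the origin of an affine surface given by polynomials over $\Qb$. These polynomials are the input of our algorithms. A map germ is finite if the origin is isolated in its fibre.

Until the end of Section~\ref{encoding} we fix a simple elliptic singularity $X$ defined over $\Qb$. By~\cite{Sa} it is obtained by contracting the zero section of $L^{-d}$, where $d\geq 1$, $L=\calO_E(o)$, and $(E,o)$ is an elliptic curve over $\Qb$. We view the endomorphisms of $E$ as complex numbers, so that $n$ has degree $|n|^2$ and dual $\bar n$. The group $E_\QQ:=E(\CC)\otimes\QQ$ is a vector space over the field $\operatorname{End}(E)\otimes\QQ$.

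Fix a point $P\in E(\Qb)$ of infinite order. Write $E=\CC/\Lambda$, with coordinate $s$ on $\CC$, and let $u\in\CC$ be a lift of $P$. We scale $\Lambda$ so that its Weierstrass invariants are algebraic and $\wp'(u)=-1$. The form $ds$ is then defined over $\Qb$.

Let $\sigma$ be the Weierstrass sigma function. Put $\vartheta(s):=\sigma(s)e^{\kappa s^2}$, with $\kappa$ chosen so that $\vartheta(u)=1$. This is the normalisation which underlies Ward's elliptic divisibility sequences~\cite{Wd}. The function $\vartheta$ is odd, and its zeros are simple and form the lattice $\Lambda$. Since $\sigma(2u)=-\wp'(u)\sigma(u)^4$, we have
\begin{equation}\label{values}
\vartheta'(0)=\vartheta(u)=\vartheta(2u)=1.
\end{equation}
Moreover there is an additive map $\eta:\Lambda\to\CC$ such that
\begin{equation}\label{period}
\vartheta(s+\omega)=\pm e^{\eta(\omega)(s+\omega/2)}\vartheta(s)\qquad(\omega\in\Lambda).
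\end{equation}

Finally we fix an elliptic curve $(E',o')$ over $\Qb$ which is not isogenous to $E$, and a point $P'\in E'(\Qb)$ of infinite order.

\section{Circuits and their realisations}\label{circuits}

\begin{definition}
A block is one of the following curves, together with a base point, a set of marked points, and a local coordinate $\zeta$ at each marked point.
\begin{enumerate}[(a)]
\item The rational block is $\PP^1$, with base point $0$ and marked points $0$, $1$, $e^{i\pi/3}$, $\infty$. The coordinate is $s-a$ at a finite point $a$, and $1/s$ at $\infty$.
\item The elliptic block is $E$, with base point $o$ and marked points $aP$, for $a\in\{-1,0,1\}$. The coordinate at $aP$ is $s-au$. We call $P$ its positive point and $-P$ its negative point.
\item Let $p,q$ be coprime positive integers. The wire of ratio $p/q$ is $E'$, with base point $o'$ and two marked points: the positive point $pP'$ and the negative point $-qP'$. Choose a function $h$ over $\Qb$ with divisor
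\[q\,(pP')+p\,(-qP')-(p+q)(o').\]
The coordinates are chosen over $\Qb$ so that $h$ has leading term $\zeta^q$ at the positive point and $\zeta^p$ at the negative point. A wire of ratio $1$ is called plain.
\end{enumerate}
\end{definition}

If a divisor $D$ on a block has coefficient $c$ at a marked point, then $\zeta^{-c}$ generates $\calO(D)$ near that point. We call its value there the \emph{standard vector} of the fibre.

\begin{definition}
A circuit is a finite connected graph, with no edge from a vertex to itself, together with the following data for each vertex $v$:
\begin{enumerate}
\item a block $C_v$, whose base point is denoted by $o_v$;
\item an integer weight $b_v\geq 10$;
\item an injection $e\mapsto p_{v,e}$ from the edges at $v$ to the marked points of $C_v$, which is a bijection if $C_v$ is a wire.
\end{enumerate}
\end{definition}

Identifying $p_{v,e}$ with $p_{w,e}$ for each edge $e$ with ends $v$ and $w$, we get a nodal projective curve $C$. Given integers $z=(z_v)$, put
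\[D_v(z):=-b_vz_v\,(o_v)+\sum_{e=vw}z_w\,(p_{v,e}),\]
where the sum runs over the edges at $v$. Let $N_z$ be the line bundle on $C$ obtained from the bundles $\calO(D_v(z))$ by identifying the two standard vectors at each node. Then $N_{z+z'}=N_z\otimes N_{z'}$. Both $C$ and $N_z$ are defined over $\Qb$ and can be computed from the circuit.

\begin{definition}
A realisation of a circuit is a singularity $Y$ having a resolution $\pi:\tilde Y\to Y$ whose reduced exceptional divisor can be identified with $C$ in such a way that
\[\calO_{\tilde Y}\Big(\sum z_vC_v\Big)\Big|_C\cong N_z\quad\text{for all }z.\]
\end{definition}

In particular $C_v^2=-b_v$, and $\pi$ is the minimal good resolution.

\begin{lema}\label{exist}
There is an algorithm which, given a circuit, produces a realisation of it defined over $\Qb$.
\end{lema}
\begin{proof}
\textsc{Step 1}. Take the total space of $\calO(-b_v\,o_v)$ over each $C_v$. Near a marked point it has coordinates $(\zeta,\tau)$, where $\tau$ is the fibre coordinate with respect to the generator $\zeta^{-c}$. Plumb small disc bundles along the edges by the rule $(\zeta,\tau)\mapsto(\tau,\zeta)$. This gives a complex surface $\tilde Y$ containing $C$.

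On the $v$-th disc bundle the tautological section identifies $\calO(C_v)$ with the pull-back of $\calO(-b_v\,o_v)$. Hence $\calO(\sum z_wC_w)$ restricts to $\calO(D_v(z))$ on $C_v$. At a node joining $C_v$ to $C_w$, the generator $\zeta^{-z_w}\tau^{-z_v}$ restricts to the standard vector on both branches. So the restriction to $C$ is $N_z$.

Each vertex has at most four edges and $b_v\geq 10$, so the intersection matrix is negative definite. By Grauert's criterion~\cite{Gr}, $C$ contracts to a normal singularity, which is a realisation.

\textsc{Step 2}. An isolated singularity is isomorphic to a germ of an affine variety (\cite{Ar}, Theorem~3.8, together with~\cite{Ar0}). The minimal resolution of a normal surface singularity is the blow-up of an ideal supported at the singular point. By GAGA the isomorphisms on $C$ are algebraic. Thus over $\CC$ there exist:
\begin{itemize}
\item a normal affine surface through the origin;
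\item an ideal supported at the origin whose blow-up is smooth;
\item an isomorphism of $C$ with the reduced exceptional fibre;
\item the required isomorphisms of line bundles, for $z$ in a basis.
\end{itemize}
These data involve finitely many coefficients. They spread out, keeping all the stated properties on every fibre, over the spectrum of a finitely generated $\Qb$-subalgebra of $\CC$. Specialising at a closed point we get such data over $\Qb$.

\textsc{Step 3}. The possible data over $\Qb$ can be enumerated, and the stated properties can be checked by elimination theory. By Step 2 the search terminates.
\end{proof}

\section{Finite maps and states}\label{states}

In this section $Y$ is a realisation of a circuit. We first move the question to the curve $C$.

\begin{lema}\label{criterion}
The singularity $Y$ covers $X$ if and only if there are a morphism $\phi:C\to E$ and positive integers $z_v$ such that $\phi^*L^d\otimes N_z$ is trivial.
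\end{lema}
\begin{proof}
A finite map $Y\to X$ gives a meromorphic map from $\tilde Y$ to the total space of $L^{-d}$. Its projection $\Phi:\tilde Y\to E$ is holomorphic, because the rational curves arising in a resolution of indeterminacy are contracted in $E$. So on $\tilde Y\setminus C$ the map is given by a nowhere vanishing section of $\Phi^*L^{-d}$, which tends to zero along $C$. This section extends holomorphically, with divisor $\sum z_vC_v$ and all $z_v>0$. Restricting to $C$ proves the ``only if'' part.

For the converse let $\calI$ be the ideal sheaf of $C$. If $v$ has $\nu_v$ edges, then $\calI^j/\calI^{j+1}$ has degree $j(b_v-\nu_v)\geq 6$ on $C_v$, for $j\geq 1$. The dualising sheaf of $C$ has degree $2g(C_v)-2+\nu_v\leq 3$ on $C_v$. By Serre duality $H^1(\calI^j/\calI^{j+1})=0$ for all $j\geq 1$. The theorem on formal functions gives $R^1\pi_*\calI=0$.

Let $G$ be $E$ or $\CC^*$, and write $\calO(G)$ for the sheaf of holomorphic maps to $G$. The exponential map of $G$ gives a sequence
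\[0\to\calI\to\calO_{\tilde Y}(G)\to\calO_C(G)\to 0\]
which is exact at the points of $C$. Taking cohomology along $C$ we obtain two facts. Every morphism $C\to E$ extends to a neighbourhood of $C$. A line bundle on such a neighbourhood which is trivial on $C$ is trivial near $C$.

Therefore $\phi$ has an extension $\Phi$, and $\Phi^*L^{-d}\cong\calO(\sum z_vC_v)$ near $C$. The canonical section maps a neighbourhood of $C$ to the total space of $L^{-d}$, and the preimage of the zero section is exactly $C$. Since $Y$ is normal, this map descends to a finite map $Y\to X$.
\end{proof}

A morphism $\phi:C\to E$ is constant on rational blocks and on wires. On an elliptic block it has the form
\[\phi_v(x)=n_vx+t_v,\qquad n_v\in\operatorname{End}(E),\quad t_v\in E.\]
We use the same notation, with $n_v=0$, on the other blocks. Suppose that a number $z_w$ is given for each vertex $w$. If $C_v$ is an elliptic block or a wire, let $z_v^+$ and $z_v^-$ be the numbers of the neighbours attached at its positive and negative points. They are taken to be $0$ if there is no such neighbour.

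\begin{definition}
A state of a circuit consists of a morphism $\phi:C\to E$ and positive rational numbers $z_v$, called the values of the vertices, such that
\begin{align}
b_vz_v-\sum_{e=vw}z_w&=|n_v|^2&&\text{at every vertex},\label{degree}\\
z_v^-&=\lambda z_v^+&&\text{at a wire of ratio }\lambda,\label{wire}\\
\bar n_vt_v&=(z_v^+-z_v^-)P\ \text{ in }E_\QQ&&\text{at an elliptic block}.\label{abel}
\end{align}
The state is integral if all $z_v$ and $n_v$ are integers and all $t_v$ lie in $\ZZ P$.
\end{definition}

\begin{prop}\label{bridge}
The following hold:
\begin{enumerate}
\item If $Y$ covers $X$, then the circuit has a state.
\item If the circuit has an integral state, then $Y$ covers $X$.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{Part I.} Suppose that $Y$ covers $X$. By Lemma~\ref{criterion} some bundle $\phi^*L^d\otimes N_{z'}$, with all $z'_v>0$, is trivial. Put $z:=z'/d$. Taking degrees on $C_v$ gives~(\ref{degree}).

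On an elliptic curve the points of a principal divisor add up to zero. For a wire this gives $(pz_v^+-qz_v^-)P'=0$ modulo torsion, which is~(\ref{wire}). On an elliptic block we have
\[\phi_v^*L\cong n_v^*L\otimes n_v^*\calO\big((-t_v)-(o)\big).\]
The first factor is symmetric, so its sum is a $2$-torsion point. The sum of the second factor is $-\bar n_vt_v$. The sum of $D_v(z')$ is $d(z_v^+-z_v^-)P$. This gives~(\ref{abel}) and proves (1).

\textbf{Part II.} Let $(\phi,z)$ be an integral state and put $\mathcal M:=\phi^*L\otimes N_z$. We claim that $\mathcal M^6$ is trivial. Granting this, the bundle
\[(6\phi)^*L^d\otimes N_{36dz}\cong \mathcal M^{36d}\]
is trivial, and Lemma~\ref{criterion} gives (2).

The function $1/\vartheta$ is a nowhere vanishing section of the pull-back of $L$ to $\CC$. For $j\in\ZZ$ let $\ell_j$ be its value at $ju$, a non-zero vector in the fibre of $L$ at $jP$. Each node of $C$ is sent by $\phi$ to $jP$ for a unique integer $j$. The tensor product of $\ell_j$ with the standard vector is then a distinguished vector in the fibre of $\mathcal M$ at that node.

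It suffices to find, on each $C_v$, a nowhere vanishing section $g_v$ of $\mathcal M$, defined up to sign, whose value at each node is the distinguished vector times a sixth root of unity. The sections $g_v^6$ then glue. Write $t_v=lP$ and $n_v=n$.

\emph{Rational block.} By~(\ref{degree}) the divisor $D_v(z)=\sum c_a(a)$ has degree zero. Take
\[g_v:=\ell_l\otimes\prod_{a\neq\infty}(s-a)^{-c_a}.\]
The differences between $0$, $1$ and $e^{i\pi/3}$ are sixth roots of unity, and the leading term of the product at $\infty$ is $(1/s)^{-c_\infty}$. So $g_v$ has the required values.

\emph{Wire.} By~(\ref{wire}) we have $(z_v^+,z_v^-)=j(q,p)$ for an integer $j$. By~(\ref{degree}), $D_v(z)$ is then the divisor of $h^j$. The section $g_v:=\ell_l\otimes h^{-j}$ has the required values, by the choice of coordinates.

\emph{Elliptic block.} Write $D_v(z)=\sum_{a=-1}^{1}c_a(aP)$. Equations~(\ref{degree}) and~(\ref{abel}) say that
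\begin{equation}\label{two}
n^2+c_{-1}+c_0+c_1=0,\qquad nl=c_1-c_{-1}.
\end{equation}
Lift $\phi_v$ to $\tilde\phi(s):=ns+lu$, and consider
\[g_v:=\tilde\phi^*(1/\vartheta)\otimes\prod_{a=-1}^{1}\vartheta(s-au)^{-c_a}.\]
This is a nowhere vanishing section of the pull-back of $\mathcal M|_{C_v}$ to $\CC$. By~(\ref{period}), translation by $\omega\in\Lambda$ multiplies it by
\[\pm\exp\Big(-\eta(\omega)\Big[\big(n^2+\textstyle\sum_a c_a\big)(s+\omega/2)+(nl-c_1+c_{-1})u\Big]\Big),\]
which equals $\pm1$ by~(\ref{two}). So $g_v$ is defined on $E$ up to sign.

At $s=au$ the first factor of $g_v$ is $\ell_{na+l}$, and $\phi_v(aP)=(na+l)P$. By~(\ref{values}) the factor of the product with index $a$ gives the standard vector, and the other two factors are $\pm1$. This proves the claim.
\end{proof}

\section{Encoding Diophantine equations}\label{encoding}

\subsection{A normal form}
Fix $F\in\ZZ[k,x_1,\dots,x_m]$. We need equations whose solutions can be taken to be bounded. The irrationality argument below is in the spirit of R.~Robinson's reduction of rational solvability to the homogeneous case (see~\cite{Sm}).

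\begin{lema}\label{normal}
One can compute from $F$ a finite system $\calE$ of equations
\[c_0+\sum_{j=1}^r(c_j\xi_j+c'_j\xi_j^2)=0,\]
with integer coefficients, such that for every integer $k\geq1$ the following are equivalent:
\begin{enumerate}[(i)]
\item $F(k,x_1,\dots,x_m)=0$ has a rational solution;
\item $\calE$ has a solution in $(\QQ\cap[-1,1])^r$ with $\xi_1=1/k$;
\item $\calE$ has a solution in $\QQ^r$ with $\xi_1=1/k$.
\end{enumerate}
\end{lema}
\begin{proof}
Let $D$ be the total degree of $F$. Consider the two polynomial equations
\[(\xi_1y_0)^DF(1/\xi_1,y_1/y_0,\dots,y_m/y_0)=0,\qquad y_0^2=(2w^2-1)^2+s_1^2+\dots+s_4^2.\]
In a rational solution $y_0\neq0$, because $\sqrt2$ is irrational. So a rational solution with $\xi_1=1/k$ gives (i).

Conversely, suppose that $F(k,x)=0$ with $x\in\QQ^m$. Choose a rational $y_0\in(0,1]$ such that all $y_i:=y_0x_i$ lie in $[-1,1]$. Choose a rational $w\in[0,1]$ with $|2w^2-1|\leq y_0$. Every non-negative rational number is a sum of four rational squares, so we find the $s_i$, and they lie in $[-1,1]$.

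Now introduce an unknown for each monomial, building the monomials by one product at a time. The two equations become linear. Replace each relation $\xi''=\xi\xi'$ by
\[2\chi=\xi+\xi',\qquad 2\chi'=\xi-\xi',\qquad \xi''=\chi^2-\chi'^2.\]
If the old unknowns lie in $[-1,1]$, so do the new ones.
\end{proof}

\subsection{The circuit}
We construct a circuit $\Gamma_k$ in four stages. On a rational block it does not matter which marked points are used. All weights are $10$, except those fixed in Stage 4.

\textsc{Stage 1: cells}. For each unknown $\xi_j$ of $\calE$ we take a \emph{cell}. It consists of five elliptic blocks $A_a$, $G_\epsilon$ and six rational blocks $H_a$, $T_a$, where $a\in\{-1,0,1\}$ and $\epsilon=\pm1$. For all $a$ and $\epsilon$ we join
\begin{itemize}
\item the point $\epsilon P$ of $A_a$ to the point $aP$ of $G_\epsilon$,
\item the point $o$ of $A_a$ to $H_a$,
\item $H_a$ to $T_a$.
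\end{itemize}
We define linear forms in the six values $z_{H_a}$, $z_{T_a}$ by
\[y_a:=\tfrac{49}{5}z_{H_a}-z_{T_a},\qquad Q_a:=10y_a-z_{H_a},\]
\[\beta:=y_1-y_{-1},\quad \gamma:=\tfrac12(Q_1+Q_{-1})-Q_0,\quad \alpha:=Q_0-\tfrac15(\gamma+y_{-1}+y_0+y_1).\]
The forms of the $j$-th cell are denoted by $\alpha_j$, $\beta_j$, $\gamma_j$. They will be proportional to $1$, $\xi_j$, $\xi_j^2$.

\textsc{Stage 2: the parameter}. Take a wire of ratio $1+1/k$. Attach a rational block $J$ at its positive point and a rational block $J'$ at its negative point. This is the only place where $k$ enters.

The vertices $J$, $J'$ and all the $H_a$, $T_a$ are called \emph{terminals}. Let $\calL$ be the following homogeneous linear system in their values:
\[\alpha_j=z_J\quad(1\leq j\leq r),\qquad\beta_1=z_{J'}-z_J,\qquad c_0z_J+\sum_j(c_j\beta_j+c'_j\gamma_j)=0.\]
There is one equation of the last kind for each equation of $\calE$.

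\textsc{Stage 3: additions}. In each equation of $\calL$ we clear denominators, move the negative terms to the other side, and add the sum of all terminal values to both sides. The equation now states that two sums of terminal values, with repetitions, are equal. Let $M$ be the largest number of terms in any of these sums.

Introduce a new unknown for each partial sum with at least two terms, using the same unknown for the two totals of an equation. We obtain a system $\calL'$ of equations of the form $\theta+\theta'=\theta''$. Its solutions correspond bijectively to those of $\calL$.

For each equation of $\calL'$ take two rational blocks $S$, $S'$ joined through a plain wire. Take three more rational blocks, called \emph{ports} of $\theta$, $\theta'$ and $\theta''$. Join the first two ports to $S$ and the third to $S'$.

For each unknown of $\calL'$, arrange all its ports in a chain, joining consecutive ones through plain wires. If the unknown is the value of a terminal, that terminal is added at one end of the chain, again through a plain wire.

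\textsc{Stage 4: reservoirs}. The ports and the vertices $T_a$, $J$, $J'$ are called \emph{sources}. We give them the weight $B:=330M+1$. So far each source has at most three neighbours. We attach to it a tree, its \emph{reservoir}, as follows. A rational block $U$ is joined to the source and to two rational blocks $U'$, $U''$. Each of $U'$ and $U''$ is joined to the points $o$ of two new elliptic blocks.

No rational block has more than four edges. Every equation of $\calL$, as rewritten in Stage 3, involves every terminal. Hence the rational blocks and the wires together form a connected subgraph. In particular $\Gamma_k$ is connected, and it is a circuit. Its graph, its weights and the genera of its blocks do not depend on $k$.

\subsection{The states of the circuit}

\begin{prop}\label{necessary}
If $\Gamma_k$ has a state, then $\calE$ has a rational solution with $\xi_1=1/k$.
\end{prop}
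\begin{proof}
By~(\ref{wire}) the two neighbours of a plain wire have the same value. By~(\ref{degree}) the value of the wire is one fifth of it. So the value is constant along the chain of each unknown of $\calL'$. At a pair $S$, $S'$ we get
\[\tfrac{49}{5}z_S=\theta+\theta',\qquad \tfrac{49}{5}z_{S'}=\theta'',\qquad z_S=z_{S'}.\]
Hence $\calL'$ holds, and the terminal values satisfy $\calL$. Moreover $z_{J'}=(1+1/k)z_J$.

We claim that in each cell
\begin{equation}\label{conic}
\beta^2=\alpha\gamma.
\end{equation}
By connectedness $\phi$ takes a single value $t$ on all rational blocks and wires. So $\phi$ is $n_ax+t$ on $A_a$. Write it as $\mu_\epsilon x+t_\epsilon$ on $G_\epsilon$. At the six nodes between these blocks we have
\[a\mu_\epsilon P+t_\epsilon=\epsilon n_aP+t.\]
No non-zero endomorphism kills $P$. So, with $\mu:=n_1-n_0$, these equations give
\[t_\epsilon=\epsilon n_0P+t,\qquad \mu_\epsilon=\epsilon\mu,\qquad n_a=n_0+a\mu.\]

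We now apply~(\ref{degree}). At $H_a$, which has exactly one wire, it gives $z_{A_a}=y_a$. At $G_1$ and $G_{-1}$ it shows that both have the value
\[z_G=\tfrac1{10}\big(|\mu|^2+y_{-1}+y_0+y_1\big).\]
At $A_a$ it gives $Q_a=|n_0+a\mu|^2+2z_G$. The parallelogram law yields $\gamma=|\mu|^2$, and then $\alpha=|n_0|^2$.

Next we apply~(\ref{abel}). Since $G_1$ and $G_{-1}$ have the same value, at $A_a$ it reads $\bar n_at=0$. Hence $\bar\mu t=0$ in $E_\QQ$. At $G_1$ it reads
\[\bar\mu(n_0P+t)=(y_1-y_{-1})P,\]
so $\bar\mu n_0=\beta$. As $\beta$ is rational, $\beta^2=|\mu|^2|n_0|^2$. This is~(\ref{conic}).

Finally, $\calL$ gives $\alpha_j=z_J>0$. Put $\xi_j:=\beta_j/z_J$. By~(\ref{conic}) we have $\gamma_j/z_J=\xi_j^2$. The remaining equations of $\calL$ say that $\xi_1=1/k$ and that $(\xi_j)$ solves $\calE$.
\end{proof}

\begin{prop}\label{sufficient}
If $\calE$ has a solution in $(\QQ\cap[-1,1])^r$ with $\xi_1=1/k$, then $\Gamma_k$ has an integral state.
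\end{prop}
\begin{proof}
We look for $\phi_v(x)=n_vx+l_vP$. The matching conditions at the nodes are homogeneous linear equations in the $n_v$ and $l_v$. Together with (\ref{degree})--(\ref{abel}), they are preserved by the substitution
\[(n_v,l_v,z_v)\mapsto(\Delta n_v,\Delta l_v,\Delta^2z_v).\]
So it is enough to solve them in rational numbers, with all $z_v>0$, and then to clear denominators. We put $n_v=l_v=0$ on rational blocks and wires.

\textsc{Step 1}. In the cell of the unknown with value $\xi$ we take $(n,l)=(1+a\xi,0)$ on $A_a$, and $(n,l)=(\epsilon\xi,\epsilon)$ on $G_\epsilon$. The matching conditions hold. We give the vertices the values
\[z_{A_a}=1+\tfrac12a\xi,\qquad z_{G_\epsilon}=\tfrac1{10}(3+\xi^2),\]
\[z_{H_a}=10z_{A_a}-(1+a\xi)^2-\tfrac15(3+\xi^2),\qquad z_{T_a}=\tfrac{49}{5}z_{H_a}-z_{A_a}.\]
Then~(\ref{degree}) and~(\ref{abel}) hold at $A_a$ and $G_\epsilon$, and $(\alpha,\beta,\gamma)=(1,\xi,\xi^2)$. Since $|\xi|\leq1$, we have $4\leq z_{H_a}\leq 11$ and $37\leq z_{T_a}\leq110$.

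\textsc{Step 2}. Put $z_J=1$ and $z_{J'}=1+1/k$. The terminal values lie in $[1,110]$ and satisfy $\calL$. They extend to a solution of $\calL'$ with all unknowns in $[1,110M]$.

Give each port the value of its unknown. Give $S$ and $S'$ the value $\frac5{49}\theta''$. Give each wire one tenth of the sum of the values of its two neighbours. Now~(\ref{wire}) holds, and~(\ref{degree}) holds at every vertex outside the sources and their reservoirs. All values assigned so far are positive and at most $110M$.

\textsc{Step 3}. Let $v$ be a source. Define $z_U$ so that~(\ref{degree}) holds at $v$. Since $z_v\geq1$,
\[z_U\geq Bz_v-330M\geq z_v.\]
So we can choose rational numbers $n_1,\dots,n_4$ with
\[n_1^2+n_2^2+n_3^2+n_4^2=960z_U-98z_v.\]
On the four elliptic blocks of the reservoir take $(n,l)=(n_i,0)$, the first two being those attached to $U'$. Put
\[z_{U'}=\tfrac1{98}(10z_U+n_1^2+n_2^2),\qquad z_{U''}=\tfrac1{98}(10z_U+n_3^2+n_4^2).\]
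Give the $i$-th elliptic block the value $\frac1{10}(z_{U'}+n_i^2)$ if $i\leq2$, and $\frac1{10}(z_{U''}+n_i^2)$ if $i\geq3$. These values are positive. Substitution shows that~(\ref{degree}) holds at the seven vertices of the reservoir. The matching conditions and~(\ref{abel}) hold trivially there.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $Y_k$ be the realisation of $\Gamma_k$ computed by Lemma~\ref{exist}. Its resolution graph does not depend on $k$.

If $Y_k$ covers $X$, then $\Gamma_k$ has a state by Proposition~\ref{bridge}~(1). Hence $F(k,x)=0$ has a rational solution, by Proposition~\ref{necessary} and Lemma~\ref{normal}.

Conversely, a rational solution gives an integral state, by Lemma~\ref{normal} and Proposition~\ref{sufficient}. Then $Y_k$ covers $X$ by Proposition~\ref{bridge}~(2).
\end{proof}

\section{Applications}\label{applications}

By~\cite{OA}, no algorithm decides whether a polynomial with integer coefficients has a rational zero. Applying Theorem B to polynomials which do not involve $k$, we get the first assertion of Theorem A. The second follows from the next result, applied to a set which is recursively enumerable and not recursive.

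\begin{theo}\label{re}
Let $X$ be a simple elliptic singularity defined over $\Qb$, and let $R$ be a recursively enumerable set of positive integers. There is a computable sequence of singularities $Y_k$ over $\Qb$, all with the same resolution graph, such that $Y_k$ covers $X$ if and only if $k\in R$.
\end{theo}
\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Ma}, $R$ is the set of those $k$ for which some equation $F_0(k,x_1,\dots,x_m)=0$ has an integer solution. By~\cite{BB} there is a polynomial $W$ with integer coefficients such that a rational number $x$ is an integer if and only if $W(x,\mathbf y)=0$ has a rational solution $\mathbf y$. Apply Theorem B to
\[F:=F_0^2+\sum_{i=1}^m W(x_i,\mathbf y_i)^2.\qedhere\]
\end{proof}

For Corollary C we need to search for maps of bounded degree. We use the following form of Artin approximation (\cite{Ar}, Theorem~6.1; the computability is proved in~\cite{BDLD}). Given a polynomial system over $\CC[y_1,\dots,y_a]$, one can compute an integer $c$, depending only on the numbers of variables and on the degrees, with this property: if the system has a solution modulo $(y)^c$, then it has a solution in algebraic, hence convergent, power series.

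\begin{lema}\label{bounded}
There is an algorithm which, given singularities $Y$, $X$ over $\Qb$ and an integer $\delta$, answers ``yes'' if there is a finite map $Y\to X$ of degree at most $\delta$, and ``no'' if $Y$ does not cover $X$.
\end{lema}
\begin{proof}
Let $e$ be the multiplicity of $X$. We decide whether there is a map germ $f:Y\to X$ with
\begin{equation}\label{contain}
\mm_Y^{e\delta}\subset f^*(\mm_X)\calO_Y.
\end{equation}
Such a map is finite. Conversely, let $f$ be finite of degree at most $\delta$. Composing it with a generic projection of $X$ gives a map $Y\to\CC^2$ of degree at most $e\delta$. Since $\calO_Y$ is Cohen--Macaulay, the fibre of this map has length at most $e\delta$. This implies~(\ref{contain}).

Embed $Y$ in $\CC^a$, with ideal $I$, and represent $f$ by power series $f_1,\dots,f_b$ in $y_1,\dots,y_a$. The conditions on $f$ are the following:
\begin{itemize}
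\item each $f_i$ lies in $(y)$;
\item the equations of $X$, evaluated at $(f_1,\dots,f_b)$, lie in $I$;
\item each monomial of degree $e\delta$ lies in $I+(f_1,\dots,f_b)$.
\end{itemize}
With further unknown series as coefficients, they form a polynomial system over $\Qb[y]$. Its solvability modulo $(y)^c$ is the solvability over $\CC$ of finitely many polynomial equations with algebraic coefficients, and this is decidable.
\end{proof}

\begin{proof}[Proof of Corollary C]
If $X$ is not log canonical, then $\Vol(X)>0$. By~(\ref{wahl}) it suffices to apply Lemma~\ref{bounded} with an integer $\delta\geq\Vol(Y)/\Vol(X)$. This proves (1).

For (2) take the sequence of Theorem~\ref{re}, with $R$ not recursive. Its members are homeomorphic, since they have the same resolution graph. If a computable function $\delta(k)$ bounded the least degree for all $k\in R$, then Lemma~\ref{bounded} would decide membership in $R$.
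\end{proof}

We end with the case of the Fermat cubic in the language of rings. A finite map from $Y$ to $x^3+y^3=z^3$ is the same as a system of parameters $f,g$ of $\calO_Y$ together with a cube root of $f^3+g^3$. So Theorem A gives:

\begin{cor}
No algorithm decides whether the analytic local ring of a normal surface singularity defined over $\Qb$ has a system of parameters $f,g$ such that $f^3+g^3$ is a cube.
\end{cor}

\end{document}
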